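# Extremal H-colourings: no finite list for regular graphs, a finite list for minimum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which $d$-regular graphs $G$ maximize $\hom(G,H)^{1/v(G)}$? It has been conjectured that for each $d$ a single finite list contains a maximizer for every $H$. We disprove this for every $d\ge5$. For each large fixed $d$ we show that a maximizer need not exist, that it is undecidable whether $K_{d,d}$ is one, and that the supremum cannot be computed within any constant factor. For graphs of minimum degree $\delta$ we prove the opposite: the extremal problem is governed by $K_{\delta,n-\delta}$ and the graphs on fewer than $144\delta$ vertices, whatever $H$ is.

## 1. Introduction

Graphs are finite. Source graphs $G$ are simple, and target graphs $H$ may have loops, each contributing one to the degree. We write $\hom(G,H)$ for the number of homomorphisms $G\to H$, and $t(G,H)=\hom(G,H)/v(H)^{v(G)}$.

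### Regular graphs

Let
$$\Lambda_d(H)=\sup\{\hom(G,H)^{1/v(G)}: G\text{ is $d$-regular}\},$$
and call $G$ a *maximizer* if it attains this supremum.

Extending work of Kahn [10], Galvin and Tetali [8] proved that $K_{d,d}$ is optimal among bipartite $d$-regular graphs, for every $H$. Sah, Sawhney, Stoner and Zhao [12] extended this to triangle-free graphs. They also showed that $K_{d,d}$ is a maximizer when $H$ is complete, and that $K_{d+1}$ is a maximizer when $H$ is positive semidefinite.

Galvin [7] conjectured that one of $K_{d,d}$ and $K_{d+1}$ is always a maximizer. Engbers [5] proved this for $d=2$. Sernau [13] disproved it for $d\ge4$ using graphs on fewer than $2d$ vertices, and Devlin found a similar construction.

Sernau suggested that some finite list of maximizers suffices for each $d$. This is Conjecture 2.9 in Zhao's survey [15], and it is recorded as open in [12] and [6]. The survey also reports the speculation that $2d$ vertices suffice, and asks whether a maximizer always exists. The problem of determining the targets for which $K_{d,d}$ is a maximizer is posed in [12].

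**Theorem 1.** *Let $d\ge5$ and $j\ge1$. Replace the vertices of $C_{3j}$ by cliques of sizes $1,2,d-2,1,2,d-2,\dots$ and join consecutive cliques completely. For some $H$, the maximizers are exactly the disjoint unions of copies of this $d$-regular graph. Hence the finite-list conjecture is false for every $d\ge5$.*

**Theorem 2.** *There is an absolute constant $d_0$ such that the following hold for each fixed $d\ge d_0$.*

*(a) Some graph $H$ has no maximizer.*

*(b) No algorithm decides, given $H$, whether $K_{d,d}$ is a maximizer.*

*(c) No algorithm computes $\Lambda_d(H)$, given $H$, within a constant factor.*

The targets in both theorems are unweighted and loopless.

### Minimum degree

Engbers [5] asked which $n$-vertex graphs of minimum degree $\delta$ have the most $H$-colourings. For $\delta\le2$ and large $n$, he showed that the answer is governed by $K_{\delta+1}$, $K_{\delta,\delta}$ and $K_{\delta,n-\delta}$. Guggiari and Scott [9] showed that these three graphs do not suffice for $\delta\ge3$, and they solved the problem for large connected graphs. Engbers [6] then proved that it suffices to consider $K_{\delta,n-\delta}$ and the graphs on at most $\kappa(\delta,H)$ vertices. We remove the dependence on $H$.

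**Theorem 3.** *Let $\delta\ge3$, and let $H$ have maximum degree $\Delta\ge1$. Let $M$ be the maximum of $\hom(F,H)^{1/v(F)}$ over graphs $F$ with minimum degree at least $\delta$ and fewer than $144\delta$ vertices. Let $G$ have $n$ vertices and minimum degree at least $\delta$.*

*(a) If $G$ is connected and $n\ge144\delta$, then $\hom(G,H)\le\Delta^{n-2\delta}\hom(K_{\delta,\delta},H)$.*

*(b) If $M\ge\Delta$, then $\hom(G,H)\le M^n$.*

*(c) If $M<\Delta$ and $n\ge n_0(\delta,H)$, then $\hom(G,H)\le\hom(K_{\delta,n-\delta},H)$, with equality only for $G=K_{\delta,n-\delta}$.*

The bound in (b) is attained by disjoint copies of an optimal $F$. The threshold $144\delta$ is optimal up to the constant, since $H=K_2$ requires $F=K_{\delta,\delta}$.

### Method

We first build targets whose homomorphism count is essentially the exponential of a prescribed linear function of coloured edge and triangle counts. Exact regularity then acts as a knapsack constraint, which lets such a function force $G$ to be a covering space of a chosen 2-complex. This brings in group theory. Theorem 3 is proved separately, by entropy.

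Two ingredients come from earlier work on this problem. Small perturbations of a constant kernel detect triangles [12], and taking many disjoint copies of the target favours small components [13].

## 2. Targets that count coloured edges and triangles

Write $T(F)$ for the number of triangles in $F$.

**Lemma 4.** *For every $d$ and every real $\alpha$ there is $a_0$ with the following property. For every $a\ge a_0$ there is a graph $J$, possibly with loops, such that*
$$|\log t(F,J)+a\,e(F)-\alpha T(F)|\le v(F)$$
*for all simple graphs $F$ of maximum degree at most $d$. For rational data, $a_0$ and $J$ can be computed.*

*Proof.* Let $\varepsilon=\pm1/\ell$ have the sign of $\alpha$, where $\ell$ is a large integer. Implied constants depend only on $d$.

Let $p=j\ell/P\le1/2$, where $j$ is a positive integer and $P$ is prime. Such numbers are dense in $(0,1/2]$. Choose $I_+,I_-\subseteq\mathbb Z_P$ with $|I_\pm|=pP(1\pm\varepsilon)$. Define $J_0$ on $\{\pm1\}\times\mathbb Z_P^m$ by joining $(s,x)$ to $(s',x')$ when $x\cdot x'\in I_{ss'}$. By Fourier expansion, the adjacency indicator is
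$$p(1+\varepsilon ss'+R),\qquad R=\sum_{b\ne0}c_{b,ss'}\,e^{2\pi i b\,x\cdot x'/P},\qquad |c_{b,ss'}|\le2.$$
Hence $t(F,J_0)=p^{e(F)}Z(F)$, where
$$Z(F)=\sum_{A\subseteq E(F)}w(A),\qquad w(A)=\mathbb E\prod_{uv\in A}(\varepsilon s_us_v+R_{uv}).$$
The weight $w$ is multiplicative over connected components.

A nonempty edge set $A'\subseteq E(F)$, regarded as a graph, has an induced matching $u_1v_1,\dots,u_\nu v_\nu$ with $\nu\ge|A'|/(2d^2)$. Fix the signs and consider one term in the expansion of $\prod_{uv\in A'}R_{uv}$. Averaging over the $x_{u_i}$ imposes $\nu$ linear equations, which determine the $x_{v_i}$ from the remaining variables. Thus, for large $m$,
$$\Big|\mathbb E_x\prod_{uv\in A'}R_{uv}\Big|\le(2P)^{|A'|}P^{-m\nu}\le\varepsilon^{4|A'|}.$$
Also $\mathbb E\prod_{uv\in A}s_us_v$ is $1$ if all degrees in $A$ are even, and $0$ otherwise. It follows that $|w(A)|\le(2|\varepsilon|)^{|A|}$, and that
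$$w(A)=\varepsilon^3\mathbf 1[A\text{ is a triangle}]+O(\varepsilon^4)\qquad\text{for }1\le|A|\le3.$$

For each vertex $v$ we have the usual polymer recursion
$$Z(F)=Z(F-v)+\sum_{A\text{ connected},\ v\in V(A)}w(A)\,Z(F-V(A)).$$
At most $d^{2i}$ of the sets in this sum have $i$ edges.

We claim that if $|\varepsilon|\le1/(16d^2)$, then $Z(F)>0$ and $|Z(F)/Z(F-v)-1|\le8d^2|\varepsilon|$. Indeed, by induction on $v(F)$, the ratio $Z(F-V(A))/Z(F-v)$ is at most $2^{|A|}$, and $\sum_{i\ge1}(4d^2|\varepsilon|)^i\le8d^2|\varepsilon|$.

For $|A|\le3$ that ratio is therefore $1+O(\varepsilon)$. The recursion now gives
$$Z(F)/Z(F-v)=1+\varepsilon^3\big(T(F)-T(F-v)\big)+O(\varepsilon^4),$$
and so $\log Z(F)=\varepsilon^3T(F)+O(\varepsilon^4v(F))$.

Let $J$ be the $N$th categorical power of $J_0$, with $N=\lfloor|\alpha|\ell^3\rfloor+1$. Then $t(F,J)=t(F,J_0)^N$, so
$$\log t(F,J)=Ne(F)\log p+\alpha T(F)+O\big((|\alpha|+1)v(F)/\ell\big).$$
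Choose $\ell$ so that the error is at most $v(F)/2$, and put $a_0=N$. Given $a\ge a_0$, choose $p$ with $|N\log p+a|\le1/d$, and then choose $m$. ∎

Fix a simple $d$-regular graph $Q$ on $q$ vertices. Fix also a family $\mathcal S$ consisting of all edges and some triangles of $Q$.

Let $G$ be $d$-regular on $n$ vertices, and let $\varphi:G\to Q$ be a homomorphism. For $S\in\mathcal S$, put $G_S=G[\varphi^{-1}(S)]$, and let $N_S(\varphi)$ count the cliques of $G$ mapped onto $S$. An *energy* is a function
$$E(\varphi)=\sum_{S\in\mathcal S}\alpha_SN_S(\varphi),\qquad\alpha_S\in\mathbb Q.$$
For example, $n_c:=|\varphi^{-1}(c)|=\frac1d\sum_{c'\sim c}N_{cc'}$ is an energy.

**Lemma 5.** *Given an energy $E$, one can construct a loopless graph $H$, graphs $J_S$, an integer $\omega$ and a computable real $\mu$ such that, for all $d$-regular $G$, we have $\hom(G,H)=\sum_{\varphi:G\to Q}W(\varphi)$, where*
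$$W(\varphi)=\omega^n\prod_St(G_S,J_S)=\exp\Big(\mu n+E(\varphi)+\sum_S\eta_S(G_S)\Big).\tag{1}$$
*Each $\eta_S$ is additive over components and satisfies $|\eta_S(F)|\le v(F)$ when $F$ has maximum degree at most $d$.*

*Proof.* For each triangle $S\in\mathcal S$, take $J_S$ from Lemma 4 with $\alpha=\alpha_S$ and some admissible rational $a=a_S$. For each edge $e$, take $J_e$ with $\alpha=0$ and
$$a=A-\alpha_e-\sum_{\text{triangles }S\supset e}a_S,$$
where $A$ is one large integer. Let $\eta_S$ be the expression bounded in Lemma 4.

Let $H$ have vertex set $V(Q)\times\prod_SV(J_S)$. Join $(c,x)$ to $(c',x')$ if $cc'\in E(Q)$ and $x_S\sim x'_S$ for every $S\supseteq\{c,c'\}$. Sorting homomorphisms by their first coordinate gives the first formula, with $\omega=\prod_Sv(J_S)$.

Since $e(G_S)=\sum_{e\subseteq S}N_e$ and $\sum_eN_e=dn/2$, the second formula holds with $\mu=\log\omega-Ad/2$. ∎

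If $G$ has no homomorphism to $Q$, then $\hom(G,H)=0$. Otherwise
$$\big|\log\hom(G,H)-\mu n-\max_\varphi E(\varphi)\big|\le C_0n,\qquad C_0=|\mathcal S|+\log q.\tag{2}$$
The constant $C_0$ does not depend on $E$.

## 3. Forcing a covering map

Let $r\ge3$ and $d\ge2^r-3$. Put $m_i=2^{i-1}$ for $i<r$, and $m_r=d+2-2^{r-1}$. Then
$$\sum_im_i=d+1,\qquad\sum_{l<j,\ l\ne i}m_l<m_j\quad\text{whenever }i\ne j.\tag{3}$$

Let $B$ be a connected simple graph with a map $\kappa:V(B)\to[r]$ that is bijective on every closed neighbourhood. Replace each vertex $b$ by a clique of size $m_{\kappa(b)}$, called its *block*, and join adjacent blocks completely. The resulting graph $Q=B^*$ is $d$-regular.

We may designate some triangles of $B$ as *closed* and some others as *open*. A triangle of $Q$ is closed if it meets at most two blocks or lies over a closed triangle of $B$. It is open if it lies over an open triangle of $B$. Let $\mathcal S$ consist of the edges, closed triangles and open triangles of $Q$.

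Given $\varphi:G\to Q$, the *type* of $v\in V(G)$ is the vertex $b$ whose block contains $\varphi(v)$, and the *class* of $v$ is $\kappa(b)$. Let $N_S(v)$ count the cliques through $v$ that are mapped onto $S$. Call $v$ *good* if, for every $S\in\mathcal S$ containing $\varphi(v)$,
$$N_S(v)=\begin{cases}0&\text{if $S$ is open},\\1&\text{otherwise}.\end{cases}$$
In particular, $\varphi$ is bijective on the closed neighbourhood of a good vertex. Other vertices are *bad*, and $k(\varphi)$ denotes their number.

**Lemma 6.** *One can compute an energy $L=\sum\alpha_SN_S$ and a constant $C$ such that $k(\varphi)\le L(\varphi)\le Ck(\varphi)$ for all $d$-regular $G$ and all $\varphi:G\to Q$. Moreover $\sum_{S\text{ not open}}\alpha_S=0$.*

*Proof.* We list bounded integer-valued functions on $V(G)$ with the following property: each is nonnegative at $v$ provided all earlier ones vanish on $N[v]$. Let $v$ have class $i$, and let $P(v)$ be the set of vertices in $N[v]$ with the same type as $v$.

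1. The first function is $\sum_{u\in P(v)\setminus v}(d-1-|N(u)\cap N(v)|)$, which is always nonnegative. If it vanishes, all vertices of $P(v)$ have the same closed neighbourhood. Then $P(v)$ is a clique and maps injectively into a block.

2. The second is $m_i-|P(v)|$. If it also vanishes, $P(v)$ maps bijectively onto its block.

3. Next, for $j=r,r-1,\dots,1$ in turn, take $m_j$ minus the number of neighbours of $v$ of class $j$. For $j=i$, take $0$ instead. Suppose that $j\ne i$ and the earlier functions vanish on $N[v]$. Then these neighbours form a disjoint union of cliques $P(u)$ of size $m_j$. By (3) their number is at most $\sum_{l\le j,\,l\ne i}m_l<2m_j$. So their number is $0$ or $m_j$, and the function is nonnegative.

4. The last function is $\sum_{S\text{ closed}}(1-N_S(v))+\sum_{S\text{ open}}N_S(v)$, summed over triangles containing $\varphi(v)$. If the earlier functions vanish on $N[v]$, then $\varphi$ is bijective on $N[v]$. Every term is then nonnegative, and the sum vanishes exactly when $v$ is good.

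Each function is affine in the numbers $N_S(v)$, with coefficients depending only on $\varphi(v)$, and it vanishes when those numbers take their good values. Its sum over $V(G)$ is therefore an energy. That energy is $O(k(\varphi))$, and its coefficients on the non-open sets sum to zero.

Let $Y_s$ be the set where at least one of the first $s$ functions is nonzero. Start with $L_0=0$, and suppose that $L_s\ge|Y_s|$. If the next function $f$ satisfies $|f|\le D$, then
$$L_{s+1}:=\sum_vf(v)+(D+1)(d+1)L_s\ \ge\ |Y_{s+1}|,$$
because $f$ is a nonnegative integer outside $N[Y_s]$. At the final stage every bad vertex lies in $N[Y_s]$, so $L=(d+1)L_s$ works. ∎

The next result contains Theorem 1 as the case $r=3$, $B=C_{3j}$.

**Theorem 7.** *For every $Q=B^*$ as above, there is a target whose maximizers are exactly the disjoint unions of copies of $Q$.*

*Proof.* Designate no triangles of $B$. Choose an integer $R$ with $(\frac1q-\frac1{q+1})\log R>2C_0$, and then an integer $\beta>\log R+2C_0q$. Take $H$ from Lemma 5 for $E=-\beta L$. The target is $RH$, the disjoint union of $R$ copies of $H$.

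For connected $G$ on $n$ vertices, put $f(G)=\frac1n\log\hom(G,RH)-\mu$. The identity map of $Q$ has $L=0$, so (2) gives $f(Q)\ge\frac{\log R}q-C_0$.

If $n>q$, then $f(G)\le\frac{\log R}{q+1}+C_0<f(Q)$.

If $n\le q$ and $G\not\cong Q$, then no map $G\to Q$ is a covering, so $L\ge1$ for every $\varphi$. Hence $f(G)\le\frac{\log R-\beta}n+C_0<-C_0\le f(Q)$.

Multiplicativity over the components of $G$ finishes the proof. ∎

## 4. Encoding group actions

Let $\mathbb F$ be a finitely generated free group, and let $w_1,\dots,w_s\in\mathbb F$. We construct a graph $B$ as in Section 3, with $r$ an absolute constant. Every step is effective.

**Step 1: a complex of bounded degree.** We build a connected graph $X$ of maximum degree at most $15$, a set $\mathcal T$ of its triangles, and further triangles $T_1,\dots,T_s$. Filling in $\mathcal T$ will give a 2-complex with fundamental group $\mathbb F$, in which $\partial T_i$ represents the conjugacy class of $w_i$.

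Take a connected graph $Y$ of maximum degree at most $3$ with $\pi_1(Y)=\mathbb F$. Form its product with a long path, cut each square into two triangles, and put these triangles in $\mathcal T$. All degrees are at most $11$.

Represent $w_i$ by a closed walk of positive length in $Y$. Lift it to the product by advancing one step along the path after each step in $Y$, and finally returning along the path. Use disjoint stretches of the path for different $i$. Every vertex is then visited at most twice.

To each resulting closed walk $v_1\dots v_\ell$ attach an annulus. It consists of a new cycle $u_1\dots u_\ell$ and the triangles $u_jv_jv_{j+1}$ and $u_ju_{j+1}v_{j+1}$. Triangulate the polygon $u_1\dots u_\ell$ by a zigzag of diagonals, and call one of its triangles $T_i$. Put all the other new triangles in $\mathcal T$.

We have attached an annulus joining the walk to $\partial T_i$, which does not change the fundamental group. Old degrees rise by at most $4$, and new degrees are at most $6$.

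**Step 2: rigidity.** By Vizing's theorem, $X$ has a proper edge-colouring $\gamma:E(X)\to\{1,\dots,16\}$. For $i,j\in\mathbb Z_{33}$, let $M_c(i,j)=-1$ if $i-j=\pm c$, and $M_c(i,j)=1$ otherwise. Define $B_0$ on $V(X)\times\mathbb Z_{33}\times\{\pm1\}$ by the edges
$$(x,i,\sigma)\sim(x,j,\sigma')\quad\text{if }i\ne j,$$
$$(x,i,\sigma)\sim(y,j,\sigma')\quad\text{if }xy\in E(X)\text{ and }\sigma\sigma'=M_{\gamma(xy)}(i,j).$$
The vertices over $x$ form its *fibre*. The maximum degree of $B_0$ is at most $64+15\cdot33=559$. The vertices $(x,0,1)$ form a distinguished copy of $X$. We need two properties.

**(U)** *If $b$ lies over $y$ and $xy\in E(X)$, then $b$ is the only vertex adjacent to all $33$ neighbours of $b$ over $x$.*

These neighbours use every index $i$, so they have no common neighbour over $x$. Any common neighbour therefore has exactly these $33$ neighbours over $x$. For $b=(y,j,\sigma')$ and $c=\gamma(xy)$, the sign vector $(\sigma'M_c(i,j))_i$ determines $\sigma'$ as its majority sign. It then determines $\{j-c,j+c\}$, hence $j$ and $c$, and hence $y$.

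**(S)** *The subgraph over a vertex or an edge of $X$, with all its triangles filled in, is simply connected.*

A filled fibre is the 2-skeleton of a cross-polytope, so it is simply connected. Now consider the edges between two adjacent fibres. They form a connected graph, because two vertices of one fibre with different indices have sign vectors that are not opposite. Any two of these edges that share an endpoint lie in a triangle. So after contracting each fibre they are all homotopic, which proves (S).

**Step 3: regularity.** Put $r=559^2+1$ and $d_0=2^r-3$. Greedily choose $\kappa_0:V(B_0)\to[r]$ that is injective on closed neighbourhoods.

Take one copy of $B_0$ for each permutation $\pi$ of $[r]$, and set $\kappa(b,\pi)=\pi(\kappa_0(b))$. For each $j\notin\kappa_0(N[b])$, add a *filler edge* from $(b,\pi)$ to $(b,\pi\circ(\kappa_0(b)\ j))$. The latter vertex has $\kappa$-value $\pi(j)$, so $\kappa$ is now bijective on closed neighbourhoods.

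Let $B$ be a connected component of this graph. Property (U) still holds in $B$, because a vertex has at most one neighbour in any other copy of $B_0$.

In each copy of $B_0$, designate as closed all triangles over a vertex or an edge of $X$, together with the triangles $\mathcal T$ in the distinguished copy of $X$. For $d\ge d_0$, put $Q=B^*$.

**From actions to graphs.** An action of $\mathbb F$ on a finite nonempty set $\Omega$ determines a cover of the complex in Step 1, described by a permutation of $\Omega$ for each oriented edge of $X$. Pull these permutations back to $Q$, using the identity on edges that project to a single vertex of $X$.

This gives a $d$-regular graph $G_\Omega$ on $V(Q)\times\Omega$ and a covering map $\varphi_\Omega:G_\Omega\to Q$. All lifts of the closed triangles designated so far are triangles. A triangle over a copy of $T_i$ has exactly $|\operatorname{Fix}(w_i)|$ lifts that are triangles.

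## 5. Non-attainment and undecidability

**Proposition 8.** *Let $d\ge d_0$ and $\Gamma=\mathbb F/\langle\!\langle w_1,\dots,w_{s-1}\rangle\!\rangle$. Suppose that $z=w_s$ satisfies $z^2=1$ in $\Gamma$. One can compute a loopless graph $H$ and a number $\lambda>0$, specified by the rational number $\lambda^{2q}$, with the following properties.*

*(i) There is a constant $C'$ such that every finite action of $\mathbb F$ satisfies*
$$\hom(G_\Omega,H)\ge\lambda^{v(G_\Omega)}e^{-C'D(\Omega)},\qquad D(\Omega)=|\operatorname{Fix}(z)|+\sum_{i<s}|\Omega\setminus\operatorname{Fix}(w_i)|.$$

*(ii) If $z$ is trivial in every finite quotient of $\Gamma$, then $\hom(G,H)\le\frac12\lambda^{v(G)}$ for every $d$-regular $G$.*

*Proof.* In the construction of Section 4, additionally designate all copies of $T_1,\dots,T_{s-1}$ as closed and all copies of $T_s$ as open. Apply Lemma 5 to $E=-\beta L$, where $\beta$ is a large integer. All implied constants below are computable and independent of $G$, $\varphi$ and $\beta$. Write $k=k(\varphi)$.

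*Local structure.* Fill in the closed triangles of $Q$. At good vertices, edges lift uniquely and closed triangles lift to triangles. So any fixed null-homotopic closed walk lifts to a closed walk from every vertex sufficiently far from the bad vertices.

Passing to blocks preserves (S), since triangles meeting at most two blocks are closed. Also, an open triangle traversed twice is null-homotopic, since $z^2=1$ in $\Gamma$.

Call $v$ *deep* if no bad vertex is within distance $\rho$ of $v$. By searching for finitely many null-homotopies, we can compute $\rho$ so that the following hold for every deep $v$.

- Let $A\ni\varphi(v)$ be a block, or the union of the blocks of one fibre, or of two adjacent fibres in one copy of $B_0$. Then the component of $v$ in $G[\varphi^{-1}(A)]$ maps isomorphically onto $Q[A]$. In the case of one fibre, we call this component the *cell* of $v$. It has diameter $2$.
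- For $S\ni\varphi(v)$, the component of $v$ in $G_S$ is $K_2$, $K_3$ or $C_6$, according as $S$ is an edge, a closed triangle or an open triangle.

There are $O(k)$ vertices that are not deep. Counting edges gives $|n_c-n_{c'}|\le dk$ for adjacent $c,c'$. Since $Q$ is connected,
$$n_c=n/q+O(k)\qquad\text{for all }c\in V(Q).\tag{4}$$

*The weight of a map.* Let $F_S$ be $2K_2$, $2K_3$ or $C_6$ in the three cases above. By (4) and additivity,
$$\eta_S(G_S)=\frac n{2q}\eta_S(F_S)+O(k).$$
Define $\lambda_1$ by $\log\lambda_1=\mu+\frac1{2q}\sum_S\eta_S(F_S)$. Then (1) becomes
$$W(\varphi)=\lambda_1^n\exp\big(-\beta L(\varphi)+O(k)\big).\tag{5}$$

Repeat the calculation of (1) with $F_S$ in place of $G_S$ and $2q$ in place of $n$. The energy term vanishes by the last assertion of Lemma 6. Thus $\lambda_1^{2q}=\omega^{2q}\prod_St(F_S,J_S)$, which is rational. Put
$$m_*=\prod_{b\in V(B)}m_{\kappa(b)}!,\qquad\lambda=\lambda_1m_*^{1/q}.$$

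*Proof of (i).* The map $\varphi_\Omega$ has $O(D(\Omega))$ bad vertices. Permuting vertices within the lifted blocks gives $m_*^{|\Omega|}$ homomorphisms of the same weight. Now apply (5) and Lemma 6. The constant $C'$ may depend on $\beta$.

*Proof of (ii).* Fix $G$. We show that every $\varphi$ has $k\ge1$, and that
$$\#\{\varphi:k(\varphi)=k\}\le m_*^{n/q}e^{O(k)}.\tag{6}$$

Given $\varphi$, take the subgraph induced by its deep vertices and delete the edges lying over filler edges. Call the resulting components *regions*.

Every region has a non-filler edge to a vertex that is not deep. Otherwise, restricting the region to the vertices over one copy of $X$ in $Q$ would give a nonempty finite cover of $X$. In this cover, all lifts of $\mathcal T,T_1,\dots,T_{s-1}$ are triangles and no lift of $T_s$ is. That is a finite action of $\Gamma$ in which $z$ has no fixed point, contrary to the hypothesis. Hence $k\ge1$, and there are $O(k)$ regions.

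Let $\tau:V(G)\to V(B)$ be the type map of $\varphi$, and let $\tau'$ be the type map of any homomorphism $\varphi':G\to Q$.

**Claim.** *If $\tau'=\tau$ on the cell of a deep vertex $v$, then $\tau'=\tau$ on the region of $v$.*

It suffices to pass from the cell of $v$ to the cell of a neighbour $u$ in that region. If these cells differ, then together they form a lift of two adjacent fibres.

Let $x$ be a vertex in the cell of $u$. It is completely joined to $33$ lifted blocks in the cell of $v$. Each of these is a clique, so $\varphi'$ maps it *onto* the corresponding block of $Q$. As $Q$ is loopless, $\varphi'(x)$ lies in none of those blocks, and $\tau'(x)$ is adjacent to all $33$ of their types. By (U), $\tau'(x)=\tau(x)$. This proves the claim.

We now identify $\tau$ among all type maps by a decision tree that depends only on $G$. Fix an order on $V(G)$. While the type maps consistent with the answers so far are not all equal, take the first vertex at which they disagree, and ask for all types within distance $2$ of it.

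Each question has at most $q^{d^2+1}$ answers. No vertex is chosen twice, and by the claim at most one vertex is chosen in each region. So $\tau$ is identified after $O(k)$ questions. The homomorphisms with $k$ bad vertices therefore have at most $e^{O(k)}$ different type maps.

Fix one such $\varphi$. Any homomorphism with the same type map is a bijection on each lifted block through a deep vertex of $\varphi$. By (4) there are at most $n/q+O(k)$ such lifted blocks of each type, and they cover all but $O(k)$ vertices. So at most $m_*^{n/q}e^{O(k)}$ homomorphisms share this type map. This proves (6).

Combining (5), (6) and $L\ge k$ gives, for a computable constant $C$,
$$\hom(G,H)\le\lambda^n\sum_{k\ge1}e^{(C-\beta)k}.$$
This is at most $\frac12\lambda^n$ once $\beta\ge C+2$. ∎

**Proof of Theorem 2(a).** Let $\Gamma$ be Houghton's group, which consists of the permutations of $\{1,2,3\}\times\mathbb N$ that are eventually translations on each ray. It is finitely presented [4]. It is an extension of the locally finite group of finitary permutations by $\mathbb Z^2$, so it is amenable.

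Let $z$ be a product of two disjoint transpositions. Then $z^2=1$ and $z\ne1$. Since $z$ lies in the infinite simple group of finitary even permutations, it is trivial in every finite quotient of $\Gamma$. By Proposition 8(ii), $\hom(G,H)^{1/v(G)}<\lambda$ for every $d$-regular $G$.

Now let $\Omega$ run through a Følner sequence in $\Gamma$. Extend the partial action of each generator on $\Omega$ to a permutation. The resulting actions of $\mathbb F$ have $D(\Omega)=o(|\Omega|)$. By Proposition 8(i), $\Lambda_d(H)=\lambda$, and this supremum is not attained. ∎

**Proof of Theorem 2(b).** Slobodskoi's theorem ([14]; see [3, Theorem 2.1]) gives a finitely presented group $\Gamma_0$ in which it is undecidable whether a word $w$ is trivial in every finite quotient.

Given $w$, let $\Gamma=\langle\Gamma_0,y\mid[y,w]^2\rangle$ and $z=[y,w]$. Take $H$ and $\lambda$ from Proposition 8.

- If $w$ is trivial in every finite quotient of $\Gamma_0$, then $z$ is trivial in every finite quotient of $\Gamma$. By (ii), $\Lambda_d(2H)\le\lambda$.
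- If $w$ survives in a finite quotient $A$, map $\Gamma$ to $\mathbb Z_2\wr A$ by sending $y$ to the generator of one coordinate. Then $z$ survives, and the regular action has $D(\Omega)=0$. By (i), $\Lambda_d(2H)>\lambda$.

Taking the $2q$th categorical power of a target raises $\Lambda_d$ to the power $2q$. Replacing each vertex by $j$ nonadjacent twins multiplies $\Lambda_d$ by $j$. It is therefore undecidable whether $\Lambda_d(H')\le\lambda'$, given a loopless graph $H'$ and a positive even integer $\lambda'$.

We reduce this question to the one in the theorem. If $\hom(K_{d,d},H')>(\lambda')^{2d}$, the answer is no. Otherwise, note that $\hom(K_{d,d},H')$ is even, because swapping the two sides is an involution on homomorphisms with no fixed point. So we can add disjoint copies of $K_2$ to $H'$ to obtain $H''$ with $\hom(K_{d,d},H'')=(\lambda')^{2d}$.

This does not change the count for any connected non-bipartite $G$. Every bipartite $d$-regular $G$ satisfies $\hom(G,H'')^{1/v(G)}\le\lambda'$ by [8]. Hence $\Lambda_d(H'')=\max\{\Lambda_d(H'),\lambda'\}$, and $K_{d,d}$ is a maximizer for $H''$ exactly when $\Lambda_d(H')\le\lambda'$. ∎

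## 6. Inapproximability

We use the undecidability of approximating the sofic value of a subgroup test, due to Bowen, Chapman, Lubotzky and Vidick [1, 2]. It is needed only in this section, in the following form.

Given words $u_1,\dots,u_m$ in a free group and a finite action, the *pattern* of a point is the vector $p\in\{0,1\}^m$ with $p_i=1$ exactly when $u_i$ fixes that point.

> No algorithm, given the words, a function $f:\{0,1\}^m\to\mathbb Q\cap[0,1]$ and a rational $\varepsilon>0$, computes within $\varepsilon$ the supremum over finite actions of the average of $f(\text{pattern})$.

We first make this problem linear. Write $\operatorname{fix}(w)$ for the fraction of points fixed by $w$.

**Lemma 9.** *No algorithm, given words $w_i$, rationals $c_i$ and a rational $\varepsilon>0$, computes within $\varepsilon$ the supremum $V$ of $\sum_ic_i\operatorname{fix}(w_i)$ over finite actions.*

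*Proof.* Put $\|w\|=1-\operatorname{fix}(w)$ and $\iota(u,w)=\|u\|+\|w\|-\|uw\|$. Then $\iota(u,w)$ is at least the fraction of points moved by both $u$ and $w$. It equals zero when their supports are disjoint.

Add new generators $y_i$ for $i\le m$ and $g_p$ for $p\in\{0,1\}^m$. Define
$$A_p=\|g_p\|-\sum_{i:\,p_i=1}\iota(g_p,u_i)-\sum_{i:\,p_i=0}\big(\iota(g_p,y_i)+\operatorname{fix}(u_iy_i)\big).$$
Every point that is moved by $g_p$ and does not have pattern $p$ is counted by one of the subtracted terms. So $A_p$ is at most the fraction of points with pattern $p$.

Conversely, extend any action of the original generators from $\Omega$ to $\Omega\times\{0,1\}$. Let $y_i$ swap the two copies of each point fixed by $u_i$. Let $g_p$ swap the two copies of each point of pattern $p$. Both fix all other points. Then $A_p$ equals the fraction of points with pattern $p$, for every $p$.

The supremum in the quoted theorem therefore equals $\sup\sum_pf(p)A_p$, which has the required form. ∎

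**Proof of Theorem 2(c).** Build $Q$ from $w_1,\dots,w_s$ as in Section 4, leaving the $T_i$ neither closed nor open. Take $L$ from Lemma 6. Fix a distinguished copy of $X$ inside $Q$ by choosing one vertex from each of its blocks, and add its triangles $T_i$ to $\mathcal S$. We claim that
$$\sum_ic_iN_{T_i}(\varphi)\le Vn/q+Ck(\varphi)\tag{7}$$
for a computable constant $C>0$.

Write $k=k(\varphi)$, and restrict $G$ to the vertices over this copy of $X$. By (4), we can pad the preimages of its vertices to a common size $N=n/q+O(k)$, with $N\ge1$. Over each edge of $X$, the edges between good vertices form a matching. Extend it to a perfect matching. After these $O(k)$ changes we have an $N$-sheeted cover of the graph $X$, in which only $O(k)$ lifts of triangles in $\mathcal T$ fail to close.

Fix based closed walks representing the generators of $\mathbb F$. Lifting them defines an action on $N$ points. A fixed, computable sequence of moves transforms $\partial T_i$ into the walk spelling $w_i$. Each move is a cyclic shift, the insertion or deletion of a backtrack, or a move across a triangle of $\mathcal T$. Each changes the number of closed lifts by $O(k)$. Thus $N_{T_i}(\varphi)=|\operatorname{Fix}(w_i)|+O(k)$, which proves (7).

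Apply Lemma 5 to $E=\beta\big(\sum_ic_iN_{T_i}-CL\big)$. By (7), we always have $E(\varphi)\le\beta Vn/q$. The maps $\varphi_\Omega$ have $L=0$, and their energy per vertex comes arbitrarily close to $\beta V/q$. By (2),
$$|\log\Lambda_d(H)-\mu-\beta V/q|\le C_0.$$
Since $\beta$ can be taken arbitrarily large, a constant-factor approximation to $\Lambda_d(H)$ would compute $V$ to any accuracy. This contradicts Lemma 9. ∎

## 7. Minimum degree

This section is independent of Sections 2–6. We use conditionally independent copies, as in entropy proofs of Sidorenko-type inequalities. Entropy is denoted by $\mathbb H$.

**Proof of Theorem 3(a).** We may assume that $\hom(G,H)>0$. Let $(X_v)_{v\in V}$ be a uniformly random homomorphism, where $V=V(G)$. Choose a vertex $o$ minimizing $\mathbb H(X_o)$.

*Choosing an order.* Every connected $n$-vertex graph of minimum degree at least $3$ has a spanning tree with at least $n/4+2$ leaves [11]. Let $A$ be the set of leaves of such a tree other than $o$, and put $\ell=|A|\ge36\delta$.

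For each $v\in A$, choose a set $N_v$ of $\delta$ neighbours in $G$. At most $12\delta$ vertices lie in more than $\ell/12$ of these sets. Delete them from $A$ to obtain a set $R$. Then
$$|R|\ge\ell-12\delta\ge6(\ell/12+\delta).\tag{8}$$

The set $V\setminus R$ is connected, contains $o$, and dominates $R$. Order it first, starting at $o$, so that every other vertex has an earlier neighbour. Then append $R$ in uniformly random order.

For $v\in R$, let $j_v$ and $j'_v$ count the vertices of $N_v\cap R$ before and after $v$, respectively. Call $v$ *late* if $j'_v=0$ or $j'_v<j_v$. Since $j_v$ is uniform on $\{0,\dots,|N_v\cap R|\}$, this has probability at least $1/3$. Fix an order with at least $|R|/3$ late vertices.

*Entropy deficits.* Put $e_o=0$, and for $v\ne o$ put
$$e_v=\log\Delta-\mathbb H(X_v\mid X_u:u\text{ precedes }v)\ge0.$$
Write $e(U)=\sum_{u\in U}e_u$ and $h=\mathbb H(X_o)-\log\Delta$. The chain rule gives
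$$\log\hom(G,H)-n\log\Delta=h-e(V).\tag{9}$$
By the choice of $o$, it also gives
$$\mathbb H(X_U)\ge|U|\log\Delta+h-e(U)\qquad\text{for all nonempty }U\subseteq V.\tag{10}$$

*Counting bicliques.* Fix a late vertex $v$. Let $U$ consist of the vertices of $N_v$ preceding $v$, and let $U'_v=U\cap R$. Then $|U|=\delta-j'_v>0$ and $|U'_v|=j_v$.

Given $X_U$, let $Y=(Y_1,\dots,Y_\delta)$ consist of independent samples from the conditional law of $X_v$. Then
$$\mathbb H(Y\mid X_U)\ge\delta(\log\Delta-e_v).\tag{11}$$
Let $\operatorname{cod}(y)$ count the common neighbours in $H$ of the entries of $y$. Put
$$c=\log\Delta-\mathbb E\log\operatorname{cod}(Y)\ge0.$$
Each $X_u$ with $u\in U$ is a common neighbour of the entries of $Y$, so $\mathbb H(X_u\mid Y)\le\log\Delta-c$. By Jensen's inequality,
$$\log\hom(K_{\delta,\delta},H)=\log\sum_y\operatorname{cod}(y)^\delta\ge\mathbb H(Y)+\delta(\log\Delta-c)\ge\mathbb H(X_U,Y)+j'_v(\log\Delta-c).$$
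With (10) and (11), this yields
$$\log\hom(K_{\delta,\delta},H)-2\delta\log\Delta\ge h-e(U)-\delta e_v-j'_vc.\tag{12}$$

To bound the last term, suppose that $j'_v>0$, and let $u$ be the first vertex of $U'_v$. Expanding a conditional entropy in both orders gives
$$(j_v-1)\log\Delta-e(U'_v)+\delta(\log\Delta-e_v)\le\mathbb H(X_{U'_v},Y\mid X_u)\le\delta\log\Delta+(j_v-1)(\log\Delta-c).$$
Since $j'_v\le j_v-1$, we obtain $j'_vc\le e(U'_v)+\delta e_v$. This also holds when $j'_v=0$.

Subtract (9) from (12), and use $e(V)-e(U)\ge e(R)-e(U'_v)$. This gives
$$\log\frac{\Delta^{n-2\delta}\hom(K_{\delta,\delta},H)}{\hom(G,H)}\ge e(R)-2\big(e(U'_v)+\delta e_v\big).\tag{13}$$
Each vertex of $R$ lies in at most $\ell/12$ of the sets $U'_v$. By (8),
$$\sum_{v\text{ late}}2\big(e(U'_v)+\delta e_v\big)\le2(\ell/12+\delta)\,e(R)\le\frac{|R|}3\,e(R).$$
So the right side of (13) is nonnegative for some late $v$. ∎

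**Proof of Theorem 3(b).** It suffices to treat each component of $G$. For components with fewer than $144\delta$ vertices, the bound is the definition of $M$. For the others, use (a) together with $\Delta\le M$ and $\hom(K_{\delta,\delta},H)\le M^{2\delta}$. ∎

**Proof of Theorem 3(c).** We use the following result of Guggiari and Scott [9, Corollary 1.2]. For $\delta\ge3$, fixed $H$ and large $n$, the graph $K_{\delta,n-\delta}$ maximizes $\hom(G,H)$ among connected $n$-vertex graphs of minimum degree at least $\delta$. It is the unique maximizer if some component of $H$ is neither a complete looped graph nor a balanced complete bipartite graph.

The uniqueness condition holds here. If a component of maximum degree $\Delta$ had either form, we would have $\hom(K_{\delta,\delta},H)\ge\Delta^{2\delta}$, and so $M\ge\Delta$.

Put $\theta(F)=\hom(F,H)/\Delta^{v(F)}$. By (a) and the definition of $M$, every connected $F$ of minimum degree at least $\delta$ has $\theta(F)\le M/\Delta<1$. On the other hand,
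$$\theta(K_{\delta,m})=\Delta^{-\delta}\sum_y(\operatorname{cod}(y)/\Delta)^m$$
tends to a positive limit as $m\to\infty$.

An optimal $n$-vertex graph $G$ therefore has boundedly many components, and the order $n_1$ of its largest component tends to infinity with $n$. If $G$ were disconnected, then for large $n$ we would have
$$\theta(G)\le\frac M\Delta\,\theta(K_{\delta,n_1-\delta})<\theta(K_{\delta,n-\delta}).$$
So $G$ is connected, and hence $G=K_{\delta,n-\delta}$. ∎

## 8. Concluding remarks

Sernau also suggested that, for fixed $H$ and large $d$, one of $K_{d+1}$ and $K_{d,d}$ is a maximizer [15, Conjecture 2.10]. This is false too. Let $H$ be the disjoint union of $K_3$ and a fully looped $K_5$, and let $d\ge4$ be even. The values of $\hom(G,H)^{1/v(G)}$ for $K_{d+1}$, $K_{d,d}$ and $K_{d/2,d/2,d/2}$ are
$$5,\qquad5\big(1+6(2^d-1)25^{-d}\big)^{1/(2d)},\qquad5\big(1+6\cdot5^{-3d/2}\big)^{2/(3d)}.$$
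The third is the largest, since $5^{-3/2}>2/25$.

Our results leave the finite-list conjecture open for $d=3$ and $d=4$. The constant $d_0$ obtained above is enormous, and we do not know the least degree at which Theorem 2 holds. We also do not know whether graphs on at most $2\delta$ vertices suffice in Theorem 3(b) and (c).
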